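\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\bbr}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\fin}{f^{\mathrm{in}}}
\newcommand*\di{\mathop{}\!\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[A short proof of weak flocking]{A short proof of weak flocking for the kinetic Cucker--Smale model with fully non-compact support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the weak flocking theorem of Ha and Wang for the kinetic Cucker--Smale model with unbounded positions and velocities. Earlier proofs restrict the dissipation to a ball of varying radius and estimate what is lost outside. We apply H\"older's inequality once, on the whole space, and obtain an explicit bound for the velocity variance in terms of the initial moments of an arbitrary order $p$. The three parts of the theorem (polynomial tails, exponential tails and the critical communication weight) follow from three choices of $p$, each with a better rate than in the original statement. We also give a short proof of the accompanying uniqueness theorem.
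\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

The Cucker--Smale model \cite{CS} describes agents that relax their velocities toward those of the others. Its mean-field limit is a Vlasov-type equation with a non-local force \cite{HL,HT}. Ha and Wang \cite{HW} proved that solutions of this equation flock in a mean-square sense even if neither positions nor velocities are bounded. Our purpose is to derive their theorem, with all of its rates, from a single elementary estimate.

We first fix the model. The distribution function $f=f(t,x,v)$ solves the kinetic Cucker--Smale (KCS) equation
\begin{equation}\label{A-1}
\begin{cases}
\displaystyle \partial_tf+\nabla_x\cdot(vf)+\nabla_v\cdot(L[f]f)=0,\quad t>0,\ (x,v)\in\bbr^{2d},\\[4pt]
\displaystyle L[f](t,x,v)=-\kappa\int_{\bbr^{2d}}\phi(|x-x_\star|)(v-v_\star)f(t,x_\star,v_\star)\di x_\star\di v_\star,\\[8pt]
f(0)=\fin,
\end{cases}
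\end{equation}
with coupling strength $\kappa\ge0$ and communication weight
\[
\phi(r)=(1+r^2)^{-\beta/2},\qquad 0\le\beta\le1 .
\]
As in \cite{HW}, we normalize the mass and assume finite second moments throughout:
\begin{equation}\label{A-2}
\fin\ge0,\qquad \int_{\bbr^{2d}}\fin\di x\di v=1,\qquad \int_{\bbr^{2d}}(|x|^2+|v|^2)\fin\di x\di v<\infty .
\end{equation}
Let $x_c$ and $v_c$ be the mean position and the mean velocity of $\fin$, and set
\[
\cL(t):=\int_{\bbr^{2d}}|v-v_c|^2f(t,x,v)\di x\di v .
\]

For compactly supported data, flocking follows from a positive lower bound for $\phi$ on the support \cite{CFRT,HL,HT}. If $\beta>0$ and the spatial support is unbounded, there is no such bound, and one works with variances in place of diameters.

\begin{definition}[Weak flocking]\label{D1.1}
A global solution $f$ \emph{flocks weakly} if
\[
\lim_{t\to\infty}\cL(t)=0\qquad\text{and}\qquad
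\sup_{t\ge0}\int_{\bbr^{2d}}|x-x_c-tv_c|^2f(t,x,v)\di x\di v<\infty .
\]
\end{definition}

Unbounded positions with bounded velocities were studied in \cite{HWX,WX}. In the fully non-compact case, Ha and Wang \cite{HW} restrict the dissipation to a growing ball, the \emph{effective region}. They estimate the mass and the energy outside this ball and solve a Gr\"onwall inequality with a source term. This is done separately for polynomial tails, for exponential tails and for $\beta=1$. The exponential case also needs a bootstrap: the polynomial result bounds the trajectories, which in turn controls an exponential spatial moment. The method has since been adapted to related models \cite{HW3,HWWZ}.

The work closest to ours is that of Markou \cite{Ma}, for $0<\beta<1$. He localizes the dissipation to a ball whose radius is adapted to the solution, and deduces a nonlinear differential inequality for $\cL$ and a Lyapunov functional. To treat exponential tails he then confines the individual trajectories, propagates an exponential spatial moment and localizes again. This leads us to two questions.
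\begin{itemize}
\item (Q1): Can weak flocking be proved without dividing the phase space?
\item (Q2): Can one estimate cover all three regimes, with no bootstrap and no propagation of exponential moments?
\end{itemize}

The answer to both is yes. Let $\beta>0$, and let $\|x\|_p$ and $\|v\|_p$ be the norms of $x$ and $v$ in $L^p(\fin\di x\di v)$. For $p\ge2$ and $m>2$, one application of H\"older's inequality and one integration in time give
\begin{equation}\label{A-3}
\begin{gathered}
\cL(t)\le 2\|v\|_m^2\,\big(1+2\kappa\theta I_p(t)\big)^{-1/\theta},\\
\text{where}\qquad\theta:=\frac{\beta m}{p(m-2)},\qquad
I_p(t):=\int_0^t\frac{\di s}{(1+2\|x\|_p+2s\|v\|_p)^{\beta}} .
\end{gathered}
\end{equation}
The right-hand side involves only the initial datum, and it contains no unspecified constant. We may therefore choose $p$ after $t$ has been fixed. A constant $p$ settles polynomial tails, a power of $t$ settles exponential tails, and $p=(\log t)^2$ settles $\beta=1$.

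Several of the underlying ideas are known. Interpolating a degenerate dissipation against higher moments is the classical route to Nash-type inequalities; see Liggett \cite{Li} and, for a kinetic example, \cite{BDLS}. Toscani and Villani \cite{TV} showed that these moments may be allowed to grow in time. For $p=2$, the differential inequality behind \eqref{A-3} agrees, up to constants, with the one obtained by localization in \cite[Lemma 5.1]{Ma}. What we add is its direct derivation for every $p$, with H\"older constant one, and the observation that varying $p$ then replaces the remaining steps of the earlier proofs. For uniqueness we combine the deviation functional of \cite{CY,HW} with Yudovich's device of letting $p\to\infty$ \cite{Yu}, which Miot \cite{Mi} used for the Vlasov--Poisson system.

Section \ref{sec:2} introduces particle trajectories, records the earlier theorems and states ours. Section \ref{sec:3} contains the moment bounds and the proof of uniqueness. In Section \ref{sec:4} we prove \eqref{A-3} and deduce weak flocking. Section \ref{sec:5} comments on the limits of the method.

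\medskip
\noindent\textbf{Gallery of Notation:} We write $z=(x,v)$ and $\di\mu=\fin\di z$. For a function $h(z)$ we put $h_\star:=h(z_\star)$. The symbol $\iint$ denotes integration in $(z,z_\star)$ against the probability measure $\mu\otimes\mu$, and $\|\cdot\|_p$ is the norm of $L^p(\mu\otimes\mu)$. On functions of $z$ alone it is the norm of $L^p(\mu)$. All exponents are finite. The positive constants $c,C$ may change from line to line, but they never depend on $t$ or $p$. A constant $C_T$ may also depend on the time horizon $T$ and on the solution.

\section{Preliminaries}\label{sec:2}

This section specifies the class of solutions and compares our statements with the known ones.

\subsection{Preparatory materials}\label{sec:2.1}
For $\beta>0$, the only properties of the weight that we use are
\begin{equation}\label{B-1}
(1+r)^{-\beta}\le\phi(r)\le1,\qquad |\phi'(r)|\le1 .
\end{equation}

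\begin{definition}[Weak solution]\label{D2.1}
Let $\tau\in(0,\infty]$. A nonnegative function $f\in\mathcal C([0,\tau);L^1(\bbr^{2d}))$ with $f(0)=\fin$ is a \emph{weak solution} if $\int|v|f(t)\di z$ is locally bounded in $t$ and \eqref{A-1} holds in the sense of distributions. It is \emph{global} if $\tau=\infty$.
\end{definition}

The bound on the first moment gives a meaning to $L[f]$. It is implicit in \cite{HW}, where solutions have finite second moments. Weak solutions exist when $\fin$ is bounded and satisfies \eqref{A-2}; see \cite{KMT}.

Like \cite{HW,Ma}, we work along particle trajectories. The following standard fact about linear transport is the only result quoted in our proofs.

\begin{lemma}[{\cite[Proposition 8.1.8]{AGS}}]\label{L2.1}
Let $(\mu_t)_{0\le t\le T}$ be a narrowly continuous family of probability measures on $\bbr^n$ that solves $\partial_t\mu_t+\nabla\cdot(b_t\mu_t)=0$ in the sense of distributions. Suppose that the Borel vector field $b$ satisfies
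\[
\int_0^T\Big(\int|b_t|\di\mu_t+\sup_B|b_t|+\operatorname{Lip}(b_t,B)\Big)\di t<\infty
\]
for every compact set $B$. Then $\mu_t$ is the push-forward of $\mu_0$ under the flow of $b$.
\end{lemma}

Let $f$ be a weak solution and $T<\tau$. By \eqref{B-1}, the field $b=(v,L[f])$ is locally Lipschitz in $z$, uniformly for $t\le T$, and $|b|\le C_T(1+|v|)$. In particular $bf$ is integrable. Testing \eqref{A-1} with a cut-off $\chi(z/R)$ and letting $R\to\infty$ shows that $f(t)$ has mass one. By Gr\"onwall's lemma, the flow $(X,V)(t,z)$ of $b$ exists for every $z$ and satisfies
\begin{equation}\label{B-2}
|V|+|\dot V|\le C_T(1+|v|)\qquad\text{on }[0,T].
\end{equation}
Lemma \ref{L2.1} gives $f(t)\di z=(X(t),V(t))_\#\mu$, and hence
\begin{equation}\label{B-3}
\dot X=V,\qquad \dot V=-\kappa\int\phi(|X-X_\star|)(V-V_\star)\di\mu(z_\star),\qquad (X,V)(0)=z .
\end{equation}
The right-hand sides are continuous in $t$ by dominated convergence, so the trajectories are $\mathcal C^1$.

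Exponential tails will be used only at $t=0$, through the following familiar bound.

\begin{lemma}\label{L2.2}
Let $\alpha,\delta>0$. If $\int e^{\alpha|h|^\delta}\di\mu<\infty$, then $\|h\|_p\le Cp^{1/\delta}$ for all $p\ge1$.
\end{lemma}

\begin{proof}
Raise the inequality $\alpha\delta|h|^\delta/p\le e^{\alpha\delta|h|^\delta/p}$ to the power $p/\delta$ and integrate. This gives $\|h\|_p\le (p/(\alpha\delta))^{1/\delta}\big(\int e^{\alpha|h|^\delta}\di\mu\big)^{1/p}$.
\end{proof}

\subsection{Previous results}\label{sec:2.2}
The two statements below are recorded for comparison only. The first is the theorem that we are going to reprove.

\begin{proposition}[{Ha--Wang \cite[Theorem 2.2]{HW}}]\label{P2.1}
Let $\kappa>0$ and let $f$ be a global weak solution. In each of the following cases, $f$ flocks weakly and $\cL$ decays as indicated.
\begin{enumerate}
\item Let $0\le\beta<1$ and $\int(|x|^{D_1}+|v|^{D_2})\di\mu<\infty$. Suppose that, for some $\gamma>1$ and $l_1>1$,
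\[
\gamma\beta<1,\qquad D_2\ge\max\{D_1,2l_1\},\qquad \lambda_1:=\frac{l_1-1}{l_1}D_1(\gamma-1)>2 .
\]
Then $\cL(t)\le C(1+t)^{-\lambda_1}$.
\item Let $0\le\beta<1$, $\alpha>0$ and $\int e^{\alpha(|x|+|v|^\delta)}\di\mu<\infty$. If $\delta=1$, then $\cL$ decays faster than every power of $t$. If $\delta>1$ and $\beta<(\delta-1)/\delta$, then
\[
\cL(t)\le C\exp\big(-c(1+t)^{1-\beta\delta/(\delta-1)}\big).
\]
\item Let $\beta=1$, $\alpha>0$, $\int e^{\alpha|x|}\di\mu<\infty$ and $|v|\le P_\infty$ on the support of $\fin$. Suppose that
\[
\lambda_3:=\frac{\kappa}{(1+1/\alpha)P_\infty}>2 .
\]
Then $\cL(t)\le C(1+t)^{-\lambda_3}$.
\end{enumerate}
\end{proposition}

\begin{proposition}[Markou \cite{Ma}]\label{P2.2}
Let $\kappa>0$ and $0<\beta<1$. If $\|v\|_m<\infty$ for some $m>2/(1-\beta)$, then global solutions flock weakly and $\cL(t)\le C(1+t)^{-2(m-2)/(\beta m)}$. If $\int e^{\alpha(|x|+|v|^\delta)}\di\mu<\infty$ with $\alpha,\delta>0$, then
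\[
\cL(t)\le C\exp\big(-c(1+t)^{\nu/(\nu+\beta)}\big),\qquad \nu:=\min\{1,(1-\beta)\delta\}.
\]
\end{proposition}

\subsection{Description of main results}\label{sec:2.3}
Our first statement is \cite[Theorem 2.1]{HW}.

\begin{theorem}[Uniqueness]\label{T2.1}
If $\int e^{\alpha|v|}\di\mu<\infty$ for some $\alpha>0$, then \eqref{A-1} has at most one weak solution on $[0,\tau)$.
\end{theorem}

The second is Proposition \ref{P2.1} in the stronger form that our proof produces.

\begin{theorem}[Weak flocking]\label{T2.2}
Let $\kappa>0$ and let $f$ be a global weak solution. If $\beta=0$, then $\cL(t)=e^{-2\kappa t}\cL(0)$. For $\beta>0$ the following estimates hold for all $t\ge0$.
\begin{enumerate}
\item If $\beta<1$, $2\le D_1\le D_2$, $D_2>2$ and $\int(|x|^{D_1}+|v|^{D_2})\di\mu<\infty$, then
\[
\cL(t)\le C(1+t)^{-\lambda},\qquad \lambda:=\Big(1-\frac2{D_2}\Big)D_1\Big(\frac1\beta-1\Big).
\]
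\item If $\beta<1$, $\alpha>0$, $\delta\ge1$ and $\int e^{\alpha(|x|+|v|^\delta)}\di\mu<\infty$, then
\[
\cL(t)\le Ce^{-ct^\sigma},\qquad \sigma:=\frac{1-\beta}{1+\beta/\delta}.
\]
\item If $\beta=1$, $\alpha>0$, $\int e^{\alpha|x|}\di\mu<\infty$ and $|v|\le P_\infty$ on the support of $\fin$, then
\[
\cL(t)\le C_\lambda(1+t)^{-\lambda}\qquad\text{for every }\lambda<\kappa/P_\infty .
\]
\end{enumerate}
Moreover, $f$ flocks weakly if $\beta=0$, in case \textup{(1)} if $\lambda>2$, always in case \textup{(2)}, and in case \textup{(3)} if $\kappa>2P_\infty$.
\end{theorem}

\begin{corollary}\label{C2.1}
All assertions of Proposition \ref{P2.1} hold.
\end{corollary}

\begin{proof}
For $\beta=0$ the exponential decay gives every claimed rate. Let $\beta>0$.

(1) We have $D_2\ge2l_1>2$. If $D_1<2$, then \eqref{A-2} allows us to replace $D_1$ by $2$, which only increases $\lambda_1$. Since $1-2/D_2\ge1-1/l_1$ and $1/\beta>\gamma$, we obtain $\lambda>\lambda_1>2$.

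(2) Since $\sigma>0$, the decay is faster than every power. If $\delta>1$, then
\[
\sigma=1-\beta\,\frac{\delta+1}{\delta+\beta}>1-\beta\,\frac{\delta}{\delta-1}.
\]

(3) We have $2<\lambda_3<\kappa/P_\infty$.
\end{proof}

\begin{remark}
Proposition \ref{P2.2} has a weaker moment condition for flocking and a better stretched-exponential rate than Theorem \ref{T2.2}. We do not reprove these refinements. On the other hand, it leaves out $\beta=1$, and its algebraic exponent stays below $2/\beta$, whereas $\lambda_1$ can be arbitrarily large.
\end{remark}

\section{Uniqueness of weak solution}\label{sec:3}

We begin with the standard moment estimates, which serve both theorems.

\subsection{Propagation of moments}\label{sec:3.1}
Define the relative speed and the dissipation by
\[
W:=|V-V_\star|,\qquad \cD(t):=\iint\phi(|X-X_\star|)\,W^2 .
\]

\begin{lemma}\label{L3.1}
Every weak solution satisfies
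\begin{equation}\label{C-1}
2\cL=\iint W^2,\qquad \frac{\di\cL}{\di t}=-\kappa\cD .
\end{equation}
If $q\ge2$ and $\|v\|_q<\infty$, then
\begin{equation}\label{C-2}
\|V(t)\|_q\le\|v\|_q,\qquad \|X(t)-x\|_q\le t\|v\|_q .
\end{equation}
\end{lemma}

\begin{proof}
Let $q\ge2$ with $\|v\|_q<\infty$; by \eqref{A-2}, $q=2$ is always allowed. Let $\Psi\in\mathcal C^1(\bbr^d)$ satisfy $|\nabla\Psi(w)|\le C(1+|w|)^{q-1}$. By \eqref{B-2} we may differentiate under the integral sign and use Fubini's theorem. Inserting \eqref{B-3} and symmetrizing in $(z,z_\star)$ gives
\[
\frac{\di}{\di t}\int\Psi(V)\di\mu
=-\frac\kappa2\iint\phi(|X-X_\star|)\big(\nabla\Psi(V)-\nabla\Psi(V_\star)\big)\cdot(V-V_\star).
\]
Linear functions $\Psi$ give $\int V\di\mu=v_c$, so that $\iint W^2=2\|V-v_c\|_2^2=2\cL$. The choice $\Psi(w)=|w-v_c|^2$ gives the second identity in \eqref{C-1}. For the convex function $\Psi(w)=|w|^q$ the right-hand side is nonpositive, which is the first bound in \eqref{C-2}. The second follows from $X(t)-x=\int_0^tV\di s$ and Minkowski's inequality.
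\end{proof}

\subsection{Proof of Theorem \ref{T2.1}}\label{sec:3.2}
Let $(X,V)$ and $(\bar X,\bar V)$ be the trajectories of two weak solutions with datum $\fin$, and fix $T<\tau$. Put
\[
\Delta:=\|X-\bar X\|_1+\|V-\bar V\|_1,\qquad
\omega:=\big|\phi(|X-X_\star|)-\phi(|\bar X-\bar X_\star|)\big| .
\]
By \eqref{B-2}, $\Delta$ is Lipschitz on $[0,T]$, and $\Delta(0)=0$. By \eqref{B-1}, we have $\omega\le1$ and $\|\omega\|_1\le2\Delta$. Hence $\|\omega\|_{p/(p-1)}\le(2\Delta)^{1-1/p}$ for $p\ge2$. Lemmas \ref{L3.1} and \ref{L2.2} give $\|W\|_p\le2\|v\|_p\le Cp$. Subtracting the two systems \eqref{B-3} and using H\"older's inequality, we find for a.e.\ $t\le T$ that
\[
\Delta'\le(1+2\kappa)\Delta+\kappa\iint\omega W
\le(1+2\kappa)\Delta+Cp\,\Delta^{1-1/p}\le Kp\,\Delta^{1-1/p}.
\]
Here $K>0$ can be taken independent of $p$ and $t$, because $\Delta$ is bounded on $[0,T]$. Thus $\frac{\di}{\di t}(\Delta+\varepsilon)^{1/p}\le K$ for every $\varepsilon>0$. If $\Delta(t_0)=0$, it follows that
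\[
\Delta(t)\le\big(K(t-t_0)\big)^p,\qquad t_0\le t\le T .
\]
Letting $p\to\infty$ gives $\Delta(t)=0$ whenever $t-t_0\le1/(2K)$. Finitely many such steps cover $[0,T]$. The two flows therefore agree $\mu$-a.e., and the two solutions, being their push-forwards, coincide. \qed

\section{Emergence of weak flocking}\label{sec:4}

We now prove Theorem \ref{T2.2}. Spatial cohesion reduces to the decay of $\cL$, since Minkowski's inequality gives
\[
\|X(t)-x_c-tv_c\|_2\le\|x-x_c\|_2+\int_0^t\sqrt{\cL(s)}\di s .
\]
In every case listed in the last sentence of the theorem, the claimed rate makes $\sqrt\cL$ integrable. So only the rates have to be proved, and only for large $t$, because $\cL$ is nonincreasing.

If $\beta=0$, then $\cD=2\cL$, and \eqref{C-1} gives $\cL(t)=e^{-2\kappa t}\cL(0)$. For $\beta>0$ we use the following estimate.

\begin{proposition}\label{P4.1}
Let $\beta>0$, $p\ge2$ and $m>2$, and suppose that $\|x\|_p$, $\|v\|_p$ and $\|v\|_m$ are finite. With $\theta$ and $I_p$ as in \eqref{A-3}, we have
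\begin{equation}\label{D-1}
\cL(t)\le2\|v\|_m^2\,\big(1+2\kappa\theta I_p(t)\big)^{-1/\theta},\qquad t\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
Put $Y:=1+|X-X_\star|$ and $M:=2\|v\|_m$. By \eqref{B-1} and \eqref{C-2}, at time $s$ we have
\[
\iint Y^{-\beta}W^2\le\cD,\qquad \|Y\|_p\le1+2\|x\|_p+2s\|v\|_p,\qquad \|W\|_m\le M .
\]
The definition of $\theta$ means that $1+\frac\beta p+\frac{2\theta}m=1+\theta$. Hence the three outer exponents in the identity
\[
W^2=\big(Y^{-\beta}W^2\big)^{\frac1{1+\theta}}\,\big(Y^p\big)^{\frac{\beta/p}{1+\theta}}\,\big(W^m\big)^{\frac{2\theta/m}{1+\theta}}
\]
add up to one, and H\"older's inequality yields
\begin{equation}\label{D-2}
(2\cL)^{1+\theta}\le\cD\,\|Y\|_p^{\beta}\,M^{2\theta}.
\end{equation}
We may assume that $\cL(t)>0$, so that $\cL>0$ on $[0,t]$. On this interval, \eqref{C-1} and \eqref{D-2} give
\[
\frac{\di}{\di s}\Big(\frac{M^2}{2\cL}\Big)^{\theta}
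=2\kappa\theta\,\frac{M^{2\theta}\,\cD}{(2\cL)^{1+\theta}}
\ge\frac{2\kappa\theta}{(1+2\|x\|_p+2s\|v\|_p)^\beta}.
\]
We integrate over $[0,t]$ and use $2\cL(0)=\|W(0)\|_2^2\le M^2$ to obtain \eqref{D-1}.
\end{proof}

The equation plays no further role. For each fixed $t$, it remains to choose $p$ and $m$ in \eqref{D-1}.

\subsection{Polynomially decaying data}\label{sec:4.1}
Take $p=D_1$ and $m=D_2$. For $t\ge1$ we have $I_p(t)\ge ct^{1-\beta}$, and therefore
\[
\cL(t)\le Ct^{-(1-\beta)/\theta}=Ct^{-\lambda}.
\]
This proves assertion (1).

\subsection{Exponentially decaying data}\label{sec:4.2}
For $t\ge1$ take $p=2t^\sigma$ and $m=4$, so that $\theta=2\beta/p$. Since $2\le p\le2t$, Lemma \ref{L2.2} gives
\[
1+2\|x\|_p+2t\|v\|_p\le C\big(p+tp^{1/\delta}\big)\le Ctp^{1/\delta}.
\]
Hence $2\kappa\theta I_p(t)\ge c\,t^{1-\beta}p^{-(1+\beta/\delta)}$. By the definition of $\sigma$, the right-hand side is a constant $c_0>0$ independent of $t$. Thus
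\[
\cL(t)\le2\|v\|_4^2\,(1+c_0)^{-t^\sigma/\beta}.
\]
This proves assertion (2).

\subsection{The critical exponent \texorpdfstring{$\beta=1$}{beta=1}}\label{sec:4.3}
For $t\ge e^2$ take $p=(\log t)^2$ and $m=4$, so that $\theta=2/p$. We have $\|v\|_p\le P_\infty$, and $1+2\|x\|_p\le Cp$ by Lemma \ref{L2.2}. Hence, as $t\to\infty$,
\[
2\kappa I_p(t)\ge J(t):=\int_0^t\frac{2\kappa\di s}{Cp+2P_\infty s}
=\frac{\kappa}{P_\infty}\log\Big(1+\frac{2P_\infty t}{Cp}\Big)
=\Big(\frac\kappa{P_\infty}+o(1)\Big)\log t .
\]
Since $\theta J\to0$, we have $\theta^{-1}\log(1+\theta J)=(1+o(1))J$. Therefore
\[
\cL(t)\le2\|v\|_4^2\,(1+\theta J)^{-1/\theta}=2\|v\|_4^2\;t^{-\kappa/P_\infty+o(1)} .
\]
This proves assertion (3) and completes the proof of Theorem \ref{T2.2}. \qed

\section{Conclusion}\label{sec:5}

The weak flocking theorem of Ha and Wang follows from the energy identity, the monotonicity of velocity moments and the interpolation inequality \eqref{D-2}. Its three regimes differ only in the order of the moment at which \eqref{D-1} is evaluated. The argument lets spatial moments grow linearly in time, so we make no claim of optimality for the rates; confinement of trajectories gives better ones for exponential tails \cite{Ma}. For $\beta=1$ and polynomial tails, a case left open in \cite{HW}, estimate \eqref{D-1} still gives velocity alignment at the rate $(\log t)^{-1/\theta}$. This is too slow to yield spatial cohesion.

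\end{document}
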